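# Action Minimizers of the Newtonian $n$-body Problem Avoid Collisions: From Marchal's Disk to Kuzmin's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Marchal and Chenciner: a path which minimizes the $n$-body action between two configurations has no collision at intermediate times. One body is displaced, and the displacement is averaged against the Poisson kernel. A single argument covers the plane and space, with arbitrary masses. It uses no isolation of collisions, no collision asymptotics, no blow-up and no induction.

## 0. Introduction

For a smooth mechanical system, minimizing the action is the standard way to join two positions by a trajectory. In the Newtonian $n$-body problem this method meets an obstacle already known to Poincaré [P]: a path can go through a collision at finite cost. Marchal [M] discovered how to overcome it. Instead of looking for one deformation which lowers the action, he averaged over a family of them, which amounts to spreading one body over a sphere in $\mathbb R^3$ or over a disk in $\mathbb R^2$.

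The resulting theorem was proved by Chenciner [C], building also on work of Montgomery, Terracini and Venturelli [V]. That proof has four stages:

1. Collisions are isolated by means of cluster energies, the Lagrange–Jacobi identity and an induction on the size of the clusters.
2. Sundman's estimates control the motion near an isolated collision.
3. A blow-up replaces this motion by a homothetic one which is still minimizing.
4. Marchal's average is computed along the homothetic motion.

Ferrario and Terracini [FT] carried out this scheme in detail for homogeneous potentials, with a circle in place of the disk. Chen and Yu [CY] recently adapted it to the restricted problem.

In dimension at least three there is a shortcut, due to Assouline and Mazzucchelli [AM, Lemma 2.5], who state it for free-time minimizers. There $1/|\vec r|$ is superharmonic, so spreading a body over a sphere increases no term of the potential at any time. A Hölder bound on the path then replaces the first three stages. This is the closest earlier work, and our proof shares with it the cut-off deformation and the use of a Hölder bound. But $1/|\vec r|$ is strictly subharmonic in the punctured plane, so the shortcut fails there. To our knowledge, the proofs of the full theorem have all relied on the longer scheme.

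We remove the first three stages in the plane as well, by spreading the body over an *infinite* disk whose density is the Poisson kernel. This distribution is known in galactic dynamics as Kuzmin's disk ([K], [BT, §2.3]), and its potential is classical. At first sight it is useless here, because the mean kinetic cost of the deformation is infinite. The new point is that this cost need not be paid: minimality is used only for small displacements, and positivity of the potential takes care of the large ones.

**Notations.** Let $E$ be a Euclidean space of dimension $d\ge2$, and let $m_1,\dots,m_n>0$ be masses with sum $M$. A configuration $x=(\vec r_1,\dots,\vec r_n)\in E^n$ is considered up to translation, as in [C], and $\mathcal X$ is the space of such configurations. It has a *collision* if $\vec r_j=\vec r_k$ for some $j\neq k$. With $\vec r_G$ the center of mass, put

$$K=\sum_j m_j|\dot{\vec r}_j-\dot{\vec r}_G|^2,\qquad U=\sum_{j<k}\frac{m_jm_k}{|\vec r_j-\vec r_k|},\qquad \mathcal A(x)=\int_0^T\Big(\frac K2+U\Big)\,dt .$$

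We set $1/0=+\infty$. Newton's equations read $\ddot x=\nabla U(x)$, the gradient being taken for the metric on $\mathcal X$ defined by $K$.

**Remark.** One may equally work in $E^n$ with $K=\sum m_j|\dot{\vec r}_j|^2$. Only the value of the constant $\kappa$ in 3.1 changes.

## 1. The fixed-ends problem

**Question.** Let $T>0$, and let $x_i,x_f\in\mathcal X$ be arbitrary, collisions being allowed. Is there a motion of the $n$ bodies which leads from $x_i$ to $x_f$ in time $T$?

Denote by $\Lambda_0^T(x_i,x_f)$ the set of paths $x\in H^1([0,T],\mathcal X)$ with $x(0)=x_i$ and $x(T)=x_f$.

**Theorem** (Marchal, Chenciner). *In every dimension $d\geq 2$, the action attains a finite minimum on $\Lambda_0^T(x_i,x_f)$. Every minimizer is free of collisions on $]0,T[$ and satisfies Newton's equations there. In particular the Question has a positive answer in $\mathbb R^2$ and in $\mathbb R^3$.*

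Section 2 contains the one inequality we need. In Section 3 we estimate in two ways how much the time integral of $U$ drops when a body is spread over a Kuzmin disk of scale $\varepsilon$. Along a minimizer the drop is $O(\varepsilon)$, whereas a collision would make it larger.

## 2. The Kuzmin disk as a substitute for a point mass

Fix a two-dimensional linear subspace $P\subset E$. For $\varepsilon>0$, consider the measure on $P$

$$d\mu_\varepsilon(z)=\frac{\varepsilon\,dz}{2\pi\,(\varepsilon^2+|z|^2)^{3/2}} .$$

It is a probability measure, invariant under $z\mapsto -z$.

We recall Poisson's formula for a half-space [ABR, Chapter 7]. Let $\vec e$ be a unit vector orthogonal to $P$. If $u$ is bounded and continuous on the three-dimensional half-space $P+[0,\infty[\,\vec e$ and harmonic in its interior, then $\int_Pu\,d\mu_\varepsilon=u(\varepsilon\vec e)$.

**Lemma.** *For all $\vec r\in E$, $\lambda\ge0$ and $\varepsilon>0$,*

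$$\int_P\frac{d\mu_\varepsilon(z)}{|\vec r+\lambda z|}\ \le\ \frac1{\sqrt{|\vec r|^2+\lambda^2\varepsilon^2}} . \tag{1}$$

**Proof.** Adding a dimension to $E$ if $E=P$, choose $\vec e$ so that $\vec r$ lies in the half-space above. For $\eta>0$, the function $u(w)=1/|\vec r+\eta\vec e+\lambda w|$ is harmonic and bounded by $1/\eta$ on this half-space. Since $\langle\vec r,\vec e\rangle\ge0$, Poisson's formula gives

$$\int_P\frac{d\mu_\varepsilon(z)}{|\vec r+\eta\vec e+\lambda z|}=\frac1{|\vec r+(\eta+\lambda\varepsilon)\vec e|}\le\frac1{\sqrt{|\vec r|^2+\lambda^2\varepsilon^2}} .$$

Let $\eta\to0$ and apply Fatou's lemma. ∎

In the planar problem, then, spreading a body *within* the plane lowers the potential as much as lifting it *out of* the plane to height $\lambda\varepsilon$.

**Remark.** The unbounded support is essential. By subharmonicity, a rotation-invariant disk or circle of finite radius and unit mass has a potential larger than $1/|\vec r|$ at the exterior points of its plane. With such a distribution, gains at some instants must be weighed against losses at others. This is where the planar proofs in [C] and [FT] use precise knowledge of the motion.

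## 3. Proof of the theorem

Let $x(t)=(\vec r_1(t),\dots,\vec r_n(t))$ be a minimizer. Its action is finite, as is checked independently in 3.3. Suppose that two bodies, say 1 and 2, coincide at a time $t_0\in\,]0,T[$. Nothing is assumed about the other bodies or about other collision times.

Fix a smooth function $\varphi\ge0$ which vanishes at $0$ and $T$ and equals $1$ near $t_0$. For $z\in P$, set

$$x_z(t)=\big(\vec r_1(t)+\varphi(t)z,\ \vec r_2(t),\dots,\vec r_n(t)\big),\qquad V(z)=\int_0^TU(x_z(t))\,dt\in[0,+\infty].$$

Then $x_z\in\Lambda_0^T(x_i,x_f)$ and $V(0)<\infty$. The quantity to be estimated is the mean drop

$$D(\varepsilon)=V(0)-\int_PV\,d\mu_\varepsilon .$$

### 3.1 Minimality makes the drop small

The kinetic part of $\mathcal A(x_z)$ is that of $\mathcal A(x)$, plus a term linear in $z$, plus $\kappa|z|^2$, where $\kappa=\frac12m_1(1-\frac{m_1}M)\int_0^T\dot\varphi^2dt$. Adding the inequalities $\mathcal A(x_{z})\ge\mathcal A(x)$ and $\mathcal A(x_{-z})\ge\mathcal A(x)$ cancels the linear term and gives

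$$V(0)-\tfrac12\big(V(z)+V(-z)\big)\le\kappa|z|^2 .$$

The left side is also at most $V(0)$, because $V\ge0$. Hence, with $C=\max(\kappa,V(0))$,

$$V(0)-\tfrac12\big(V(z)+V(-z)\big)\le C\min(|z|^2,1)\qquad\text{for all }z\in P. \tag{2}$$

The measure $\mu_\varepsilon$ is even, and its density is at most $\varepsilon/(2\pi|z|^3)$. Integrating (2) in polar coordinates, we get for every $\varepsilon>0$

$$D(\varepsilon)\le C\varepsilon\int_0^\infty\frac{\min(\rho^2,1)}{\rho^2}\,d\rho=2C\varepsilon . \tag{3}$$

### 3.2 A collision makes the drop large

Write $\vec r=\vec r_1-\vec r_2$. In $\int_PV\,d\mu_\varepsilon$ the integrand is positive, so we may integrate first in $z$. Apply (1), with $\lambda=\varphi(t)$, to each pair containing body 1. No term of $U$ increases on average, and keeping only the decrease of the pair $\{1,2\}$ we obtain

$$D(\varepsilon)\ge m_1m_2\int_0^T\left(\frac1{|\vec r|}-\frac1{\sqrt{|\vec r|^2+\varphi^2\varepsilon^2}}\right)dt . \tag{4}$$

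The integrand is defined and nonnegative almost everywhere, since $V(0)<\infty$ forces $\vec r\ne0$ almost everywhere. Where $\varphi=1$ and $0<|\vec r|\le\varepsilon$, it is at least $(1-1/\sqrt2)/|\vec r|\ge1/(4\varepsilon)$.

Take $\delta>0$ so small that $\varphi=1$ on $[t_0,t_0+\delta]$, and let $\varepsilon>0$ be the maximum of $|\vec r|$ on this interval. Then (3) and (4) give

$$\frac{m_1m_2\,\delta}{4\varepsilon}\le D(\varepsilon)\le2C\varepsilon .$$

As $\vec r(t_0)=0$, the Cauchy–Schwarz inequality gives $\varepsilon^2\le\delta\int_{t_0}^{t_0+\delta}|\dot{\vec r}|^2dt$. Therefore

$$\frac{m_1m_2}{8C}\le\frac{\varepsilon^2}{\delta}\le\int_{t_0}^{t_0+\delta}|\dot{\vec r}|^2\,dt .$$

The left side is a positive constant independent of $\delta$. The right side tends to $0$ with $\delta$, because $\dot{\vec r}\in L^2$. This contradiction shows that $x$ has no collision in $]0,T[$.

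### 3.3 Existence and Newton's equations

The remaining assertions are standard, and we prove them for completeness.

The Lemma provides a path of finite action even when the ends have collisions (for similar constructions, see [AM, Lemma 2.4] and [Me, §2]). Let $(\vec\ell_1(t),\dots,\vec\ell_n(t))$ be the affine path from $x_i$ to $x_f$. Let $\psi(t)=(t(T-t))^{2/3}$, so that $\dot\psi\in L^2$ and $1/\psi\in L^1$. For $z\in P$, the path $y_z$ whose $k$-th body is at $\vec\ell_k(t)+k\psi(t)z$ belongs to $\Lambda_0^T(x_i,x_f)$. By (1),

$$\int_P\int_0^TU(y_z(t))\,dt\,d\mu_1(z)\le\sum_{j<k}\frac{m_jm_k}{k-j}\int_0^T\frac{dt}{\psi(t)}<\infty .$$

So some $y_z$ has finite action.

Since $U\ge0$ and the ends are fixed, a minimizing sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and uniformly. Its limit is a minimizer, by weak lower semicontinuity for the kinetic term and Fatou's lemma for the potential term.

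Finally, let $x$ be any minimizer. By 3.2, $U$ is smooth near $x(t)$ for each $t\in\,]0,T[$. Variations with compact support in $]0,T[$ give $\ddot x=\nabla U(x)$ in the sense of distributions. The right side is continuous, so $x$ is a classical solution on $]0,T[$. ∎

## 4. Related results and a question

The same argument gives three extensions. None of them is needed for the Theorem.

**(i) Local minimizers.** Suppose that $x$ has finite action and minimizes only in an $H^1$-neighborhood. Then $\mathcal A(x_z)\ge\mathcal A(x)$ for $|z|\le\rho_0$, with some $\rho_0\in\,]0,1]$. Inequality (2) holds with $C=\max(\kappa,V(0)/\rho_0^2)$, and the rest is unchanged. So $x$ has no interior collision, although the average involves arbitrarily large displacements.

**(ii) The restricted problem.** In 3.1 and 3.2 only body 1 is moved, and no equation of motion is used. Let $\vec q_1,\dots,\vec q_N$ be any prescribed $H^1$ paths in $E$, and let $\vec q$ be a fixed-ends local minimizer, with finite action, of

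$$\int_0^T\Big(\frac12|\dot{\vec q}|^2+\sum_j\frac{m_j}{|\vec q-\vec q_j|}\Big)dt .$$

The same proof, with $\vec r=\vec q-\vec q_j$, shows that $\vec q(t)\ne\vec q_j(t)$ for all $j$ and all $t\in\,]0,T[$. This recovers [CY, Theorem 2.1], where the primaries $\vec q_j$ are assumed to form a collision-free solution of the $N$-body problem.

**(iii) Homogeneous potentials.** Interior collisions are also excluded for pair potentials $m_jm_k|\vec r_j-\vec r_k|^{-\alpha}$ with $0<\alpha<2$, a result of [FT]. Let $\mu_1$ now be the probability measure on $E$ proportional to $(1+|z|^2)^{\alpha/2-d}dz$, and let $\mu_\varepsilon$ be its image under $z\mapsto\varepsilon z$. The Lemma is replaced by the classical identity

$$\int_E|\vec r-z|^{-\alpha}\,d\mu_1(z)=(1+|\vec r|^2)^{-\alpha/2}$$

and its rescalings.

To verify it, use the inverse stereographic projection $\sigma:E\to S^d$. Its Jacobian is $2^d(1+|z|^2)^{-d}$, and

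$$|\sigma(\vec r)-\sigma(z)|^2=\frac{4|\vec r-z|^2}{(1+|\vec r|^2)(1+|z|^2)} .$$

By rotation invariance, $\int_{S^d}|\sigma(\vec r)-\omega|^{-\alpha}d\omega$ does not depend on $\vec r$. This is the identity up to a constant factor, and the substitution $z\mapsto z/|z|^2$ at $\vec r=0$ shows that the factor is $1$.

Since $d\ge2$, there is a constant $c$ such that $\mu_1\{|z|>\rho\}\le c\rho^{\alpha-2}$ for all $\rho>0$. Thus (2), now for $z\in E$, gives

$$D(\varepsilon)\le C\int_0^12\rho\,\mu_1\{|z|>\rho/\varepsilon\}\,d\rho\le\frac{2cC}\alpha\,\varepsilon^{2-\alpha}.$$

The lower bound in 3.2 becomes $D(\varepsilon)\ge(1-2^{-\alpha/2})\,m_1m_2\,\delta\,\varepsilon^{-\alpha}$. Once more $\varepsilon^2/\delta$ is bounded below, and the contradiction is the same.

**Question.** In dimension at least three, [AM] treats a large class of non-homogeneous pair potentials by superharmonicity. In the plane, the Lemma and (iii) rest on exact formulas. Which other planar pair potentials admit averaging measures that never raise the potential and whose tails are light enough for the comparison of 3.1 with 3.2?
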